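\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf A Short Proof of Effective Bergman Stability
over a Tower of Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuan and Zhu showed that the Bergman kernels of a sufficiently positive
line bundle over a tower of coverings converge exponentially fast to the
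kernel of the universal covering. We prove their theorem, with an explicit
exponent, from H\"ormander's basic $L^2$-estimate and the mean value
inequality. The proof is a recursion for the reproducing kernels of
concentric balls. It needs no Poincar\'e series, Agmon estimate, heat
kernel or volume comparison.
\end{abstract}

\section{Introduction}

Let $(L,h)$ be a positive holomorphic line bundle over a compact connected
complex manifold $M$ of dimension $n$. We give $M$ the K\"ahler form
$\om=\frac{\sqrt{-1}}{2}\Theta_h$ and the volume form $dV=\om^n/n!$.
Consider normal subgroups of finite index
$$\pi_1(M)=\Ga=\Ga_0\supsetneq\Ga_1\supsetneq\cdots,
\qquad \bigcap_j\Ga_j=\{1\}.$$
The quotients $M_j=\tilde M/\Ga_j$ of the universal covering $\tilde M$
form a tower of normal coverings, with projections $p_j:\tilde M\to M_j$.
The pull-backs of $L$, $h$, $\om$ and $dV$ to a covering keep their names.
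Write $\Pi_{j,L^N}$ and $\tilde\Pi_{L^N}$ for the Bergman kernels of the
$L^2$ holomorphic sections of $L^N$ over $M_j$ and $\tilde M$. The size of
the $j$-th level is measured by
\begin{equation}\label{tau}
\tau_j=\inf\{\dist(x,\ga x):\ x\in\tilde M,\ \ga\in\Ga_j\setminus\{1\}\}.
\end{equation}

\begin{definition}
We call $\{(M_j,L^N)\}$ Bergman stable when
$\Pi_{j,L^N}(p_j(z),p_j(w))$ tends to $\tilde\Pi_{L^N}(z,w)$ uniformly on
compact subsets of $\tilde M\times\tilde M$.
\end{definition}

For the canonical bundle, the corresponding question is treated in
\cite{R,Don,CF,W,YY}, among other places. For powers of a positive bundle,
the main theorem of Yuan and Zhu \cite[Theorem 1.3]{YZ} gives stability with
an error $C_{K,K'}e^{-\sigma\tau_j}$ on each compact set $K\times K'$,
where $\sigma$ can be taken arbitrarily large as $N$ grows. We prove that
theorem in the following explicit form. Throughout, $N_1=N_1(M,L,h)$ is the
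least positive integer such that $\Ric(\om)\geq-N_1\om$ on $M$.

\begin{theorem}\label{main}
There is a constant $C=C(M,L,h)$ such that
\begin{equation}\label{est}
\abs{\Pi_{j,L^N}(p_j(z),p_j(w))-\tilde\Pi_{L^N}(z,w)}_{h^N}
\leq Ce^{-\sigma\tau_j},\qquad \sigma=\frac{\sqrt N}{40},
\end{equation}
whenever $N\geq N_1$ and $\tau_j\geq2\dist(z,w)+2$. Given compact sets
$K,K'\subset\tilde M$, the last condition holds on $K\times K'$ for all
large $j$, independently of $N$. The tower $\{(M_j,L^N)\}$ is Bergman stable
for every $N\geq N_1$.
\end{theorem}

The proof in \cite{YZ} has three ingredients. The first is the expression
of $\Pi_{j,L^N}$ as a Poincar\'e series of $\tilde\Pi_{L^N}$, obtained in
\cite{LZ} from a local parametrix and in \cite{MM,ILMM} from heat kernel
estimates. The second is the Agmon estimate for the off-diagonal decay of
$\tilde\Pi_{L^N}$, which rests on weighted $\dbar$-estimates \cite{Del,LZ}
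or on the heat kernel and finite propagation speed \cite{MM}. The third is
a count of orbit points by the Bishop--Gromov theorem. The appendix of
\cite{YZ} has another proof of stability, stated without a rate. It also
uses the Agmon estimate and volume comparison, together with a singular
weight.

We use none of these results. The manifolds $\tilde M$ and $M_j$ share a
ball of radius $\tau_j/2$, so it is enough to show that, on any covering,
the kernel of a large ball is close to the global kernel. Let $a(r)$ be the
squared $L^2$-distance between the two for the ball of radius $r$, and let
$\de=N^{-1/2}$. H\"ormander's estimate bounds $a(r+\de)$ by four times the
mass of the local kernel in its outer shell of width $\de$. Pythagoras'
theorem bounds that mass by $a(r)-a(r+\de)$. Hence
$a(r+\de)\leq\frac45a(r)$, which is exponential decay.

Several parts of this argument have precedents. Chen and Fu
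\cite[\S2]{CF} compare the kernels on a tower with the kernel of a shared
ball, in $L^2$, by means of the reproducing property. Closest to our proof
is that of Wang \cite[Theorem 1.4]{W}, who cuts off the extremal section of
a ball of radius $R$ and solves one $\dbar$-equation. He obtains an error
$O(1/R)$ for the canonical bundle of a K\"ahler hyperbolic Cartan--Hadamard
manifold. A one-step comparison for $L^N$ can be found in
\cite[\S2.2]{BD}. Pythagorean identities for minimal $L^2$ integrals over
nested sets are used by Guan \cite{G}, and the absorption that produces the
factor $\frac45$ is Widman's hole-filling device \cite{Wid}. Our
contribution is the observation that the error of the cut-off is controlled
by the decrement of $a$, so that the comparison can be iterated. We have not
found this recursion in the literature.

\medskip

The two analytic tools are recalled in \S2. The recursion is carried out in
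\S3, and \S4 applies it to the tower.

\section{Preliminaries and Background}

In \S2 and \S3, $X$ is any connected covering of $M$. It is a complete
K\"ahler manifold. We write $B(x,r)$ for its open metric balls, with
$B(x,\infty)=X$, and we set $\de=N^{-1/2}\leq1$. The symbols
$\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ refer to $L^2(X,L^N)$.

\subsection{Bergman Kernel and Mean Value Inequality}

For an open set $U\subset X$, let $\hcal(U)$ be the Hilbert space of $L^2$
holomorphic sections of $L^N$ over $U$. Let $P$ be the orthogonal projection
of $L^2(X,L^N)$ onto $\hcal(X)$. Its kernel is the Bergman kernel
$$\Pi_X(z,w)=\sum_iS_i(z)\otimes\overline{S_i(w)},$$
where $\{S_i\}$ is an orthonormal basis of $\hcal(X)$. The next lemma is the
usual mean value inequality at the scale $\de$.

\begin{lem}\label{mean}
There is $C_0=C_0(M,L,h)$ such that, for all $N\geq1$, $x\in X$ and
$s\in\hcal(B(x,\de))$,
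$$\abs{s(x)}_{h^N}^2\leq C_0N^n\int_{B(x,\de)}\abs{s}_{h^N}^2\,dV.$$
\end{lem}

\begin{proof}
Since $M$ is compact, there are $0<\ep\leq1$ and $A\geq1$ with the following
property. Each point of $M$ is the center of a coordinate ball
$\{\abs\zeta<\ep\}$ on which the metric is at most the Euclidean one,
Lebesgue measure satisfies $d\lambda\leq A\,dV$, and $L$ has a holomorphic
frame $e_L$ with
$$\abs{e_L}_h^2=e^{-\varphi},\qquad\abs{\varphi(\zeta)}\leq A\abs\zeta^2.$$
To see this, translate and dilate the charts of a finite atlas, and multiply
each frame by the exponential of an affine holomorphic function to remove
the $1$-jet of $\varphi$ at the center. These coordinate balls are simply
connected, so they lift to $X$.

Take such a ball centered at $x$ and put $\rho=\ep\de$. The set
$\{\abs\zeta<\rho\}$ lies in $B(x,\de)$, and $N\varphi\leq A$ on it. If
$s=fe_L^N$ there, then
$$\abs{s(x)}_{h^N}^2=\abs{f(0)}^2
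\leq\frac{n!}{\pi^n\rho^{2n}}\int_{\abs\zeta<\rho}\abs f^2\,d\lambda
\leq\frac{n!\,Ae^A}{\pi^n\ep^{2n}}\,N^n
\int_{B(x,\de)}\abs s_{h^N}^2\,dV.\qedhere$$
\end{proof}

\subsection{H\"ormander's Estimate}

Forms are measured with the Riemannian metric, so that
$\abs{\dbar\chi}^2=\frac12\abs{d\chi}^2$ for a real function $\chi$. We quote
the standard $L^2$ existence theorem, which is the case of
$E\otimes K_X^{-1}$-valued $(n,1)$-forms in the reference.

\begin{theorem}[cf.\ {\cite[Th\'eor\`eme 4.1]{Dem}}]\label{hor}
Let $(E,h_E)$ be a Hermitian holomorphic line bundle over a complete
K\"ahler manifold $(X,\om)$, and suppose that
$\sqrt{-1}\Theta_{h_E}+\Ric(\om)\geq c\,\om$ for a constant $c>0$. For every
$\dbar$-closed $E$-valued $(0,1)$-form $v$ in $L^2$, there is an $L^2$
section $u$ of $E$ with $\dbar u=v$ and $\norm u^2\leq c^{-1}\norm v^2$.
\end{theorem}

For $E=L^N$ and $N\geq N_1$ we may take $c=N$, because
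$2N\om+\Ric(\om)\geq N\om$. If $f$ and its distributional derivative
$\dbar f$ are in $L^2$, apply the theorem to $v=\dbar f$. Then
$f-u\in\hcal(X)$, and so
\begin{equation}\label{gap}
\norm{f-Pf}^2\leq N^{-1}\norm{\dbar f}^2.
\end{equation}

\section{Bergman Kernels of Concentric Balls}

Fix $w\in X$ and a unit vector $\xi\in L^N_w$, and put $B_r=B(w,r)$. For
$\de\leq r\leq\infty$, let $k_r\in\hcal(B_r)$ represent the bounded
functional $s\mapsto(s(w),\xi)_{h^N}$ on $\hcal(B_r)$. We extend $k_r$ by
zero to $X$. Thus
\begin{equation}\label{rep}
\langle f,k_r\rangle=(f(w),\xi)_{h^N}
\quad\text{for every $f\in L^2(X,L^N)$ holomorphic on $B_r$.}
\end{equation}
Expanding $k_\infty$ in the basis $\{S_i\}$ shows that
\begin{equation}\label{ker}
\Pi_X(z,w)=k_\infty(z)\otimes\bar\xi.
\end{equation}

\begin{prop}\label{ball}
If $N\geq N_1$ and $\de\leq R<\infty$, then
$$\norm{k_R-k_\infty}^2\leq2C_0N^ne^{-\sqrt NR/5}.$$
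\end{prop}

\begin{proof}
Put $a(r)=\norm{k_r-k_\infty}^2$.

\medskip
\textbf{Step 1}: The decrement of $a$ controls the mass in a shell.

By (\ref{rep}), if $\de\leq r\leq t\leq\infty$, then $k_r-k_t$ is orthogonal
to every $L^2$ section that is holomorphic on $B_t$. Taking $t=\infty$ gives
$Pk_r=k_\infty$. For finite $t$, the section $k_t-k_\infty$ is holomorphic
on $B_t$, so Pythagoras' theorem gives
\begin{equation}\label{pyth}
a(r)-a(t)=\norm{k_r-k_t}^2\geq\int_{B_t\setminus B_r}\abs{k_t}_{h^N}^2\,dV.
\end{equation}
The inequality holds because $k_r$ vanishes outside $B_r$. In particular,
$a$ is nonincreasing.

\medskip
\textbf{Step 2}: The mass in the shell controls $a$.

Let $t=r+\de$, and let $\mu$ denote the integral in (\ref{pyth}). Let $\chi$
be the function of $\dist(w,\cdot)$ that equals $1$ up to distance $r$,
equals $0$ from distance $r+\de/\sqrt2$ on, and is affine in between. It is
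Lipschitz and has compact support in $B_t$. Hence
$\dbar(\chi k_t)=\dbar\chi\otimes k_t$ on all of $X$. Moreover,
$\dbar\chi=0$ on $B_r$ and $\abs{\dbar\chi}^2\leq\de^{-2}=N$ almost
everywhere. Therefore
$$\norm{(1-\chi)k_t}^2\leq\mu,\qquad\norm{\dbar(\chi k_t)}^2\leq N\mu.$$
Since $k_\infty=Pk_t$ is the point of $\hcal(X)$ nearest to $k_t$, the
estimate (\ref{gap}) gives
\begin{equation}\label{cut}
\sqrt{a(t)}\leq\norm{k_t-P(\chi k_t)}
\leq\norm{(1-\chi)k_t}+\norm{\chi k_t-P(\chi k_t)}\leq2\sqrt\mu.
\end{equation}

\medskip
\textbf{Step 3}: Iteration.

By (\ref{pyth}) and (\ref{cut}), $a(r+\de)\leq4\big(a(r)-a(r+\de)\big)$,
that is,
$$a(r+\de)\leq\tfrac45\,a(r)\qquad\text{for all }r\geq\de.$$
Also $a(\de)=\norm{k_\de-Pk_\de}^2\leq\norm{k_\de}^2\leq C_0N^n$, since
Lemma \ref{mean} bounds the norm of the functional that $k_\de$ represents.
With $m=\lfloor R/\de\rfloor\geq1$, we get
$$a(R)\leq a(m\de)\leq\left(\tfrac45\right)^{m-1}C_0N^n
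\leq\tfrac{25}{16}\left(\tfrac45\right)^{\sqrt NR}C_0N^n.$$
The proposition follows, as $\frac45<e^{-1/5}$.
\end{proof}

\begin{rmk}
The Agmon estimate is a by-product. Suppose that $d=\dist(z,w)\geq2\de$.
Then $k_{d-\de}$ vanishes on $B(z,\de)$, so Lemma \ref{mean} and Proposition
\ref{ball} give $\abs{\Pi_X(z,w)}_{h^N}\leq2C_0N^ne^{-\sqrt Nd/10}$.
\end{rmk}

\section{Application to the Tower of Coverings}

The following fact goes back to \cite{DW}. We include the proof.

\begin{lem}\label{grow}
$\tau_j\to\infty$ as $j\to\infty$.
\end{lem}

\begin{proof}
Choose a compact set $D\subset\tilde M$ with $\Ga D=\tilde M$, and let
$R>0$. As the action is properly discontinuous, only finitely many
$\ga\in\Ga\setminus\{1\}$ move some point of $D$ a distance at most $R$. For
large $j$, none of them lies in $\Ga_j$. For such $j$, take
$\ga\in\Ga_j\setminus\{1\}$ and any point $gx\in\tilde M$, with $g\in\Ga$
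and $x\in D$. Since $\Ga_j$ is normal,
$\dist(gx,\ga gx)=\dist(x,g^{-1}\ga gx)>R$. Thus $\tau_j\geq R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $R=\tau_j/2$ and $B=B(w,R)\subset\tilde M$. By hypothesis
$R\geq\dist(z,w)+1$, so $R\geq\de$ and $B(z,\de)\subset B$.

If $y$ and $\ga y$ both lie in $B$, with $\ga\in\Ga_j$, then
$$\dist(w,\ga w)\leq\dist(w,\ga y)+\dist(\ga y,\ga w)<\tau_j,$$
so $\ga=1$. Hence $p_j$ is injective on $B$. By path lifting, its image is
$B(p_j(w),R)$. Pulling back by $p_j$ is therefore a unitary map from
$\hcal(B(p_j(w),R))$ onto $\hcal(B)$.

Fix a unit vector $\xi\in L^N_w=L^N_{p_j(w)}$. Let $\tilde k_r$ and
$k_{j,r}$ be the sections of \S3 for $(\tilde M,w,\xi)$ and
$(M_j,p_j(w),\xi)$. The unitary map above preserves evaluation at the
center, so $p_j^*k_{j,R}=\tilde k_R$ on $B$. Consequently the holomorphic
section $F=p_j^*k_{j,\infty}-\tilde k_\infty$ satisfies
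$$F=p_j^*(k_{j,\infty}-k_{j,R})+(\tilde k_R-\tilde k_\infty)
\quad\text{on }B.$$
Proposition \ref{ball}, applied on $M_j$ and on $\tilde M$, gives
$$\norm F_{L^2(B)}\leq2\,(2C_0N^n)^{1/2}e^{-\sqrt N\tau_j/20}.$$
By (\ref{ker}) and Lemma \ref{mean} at $z$,
$$\abs{\Pi_{j,L^N}(p_j(z),p_j(w))-\tilde\Pi_{L^N}(z,w)}_{h^N}
=\abs{F(z)}_{h^N}\leq3C_0N^ne^{-\sqrt N\tau_j/20}.$$
Half of the exponent absorbs the power of $N$. Indeed, $\tau_j\geq2$, so
$$N^ne^{-\sqrt N\tau_j/40}\leq N^ne^{-\sqrt N/20}\leq20^{2n}(2n)!.$$
This proves (\ref{est}) with $C=3\cdot20^{2n}(2n)!\,C_0$. The other two
assertions follow from Lemma \ref{grow}, because $\dist(z,w)$ is bounded on
$K\times K'$.
\end{proof}

\begin{rmk}
The proof of (\ref{est}) uses only the displacement of the point $w$. It
therefore applies to any strictly decreasing sequence of subgroups with
trivial intersection, normal or not and of any index, once $\tau_j$ is
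replaced by $\tau_j(w)=\inf_{\ga\in\Ga_j\setminus\{1\}}\dist(w,\ga w)$. The
first part of the proof of Lemma \ref{grow}, applied to an arbitrary compact
set $D$, shows that $\tau_j(w)\to\infty$ locally uniformly. This supplies a
rate for the stability of non-normal towers, which is noted in
\cite[\S4]{YZ} as a consequence of the heat kernel method of \cite{Don}.
\end{rmk}

\end{document}
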